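\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\Lambda}
\newcommand{\laa}{\Lambda^{\alpha}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\eop{{\ \vrule height 3pt width 3pt depth 0pt}}


\begin{document}

\title[The attractor for porous media with fractional diffusion]{A short proof of the global attractor theorem for flow in porous media with fractional diffusion}
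\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Flows in porous media, fractional diffusion, global attractor}

\begin{abstract}
We give a short proof of the theorem of Castro, C\'ordoba, Gancedo and Orive that the forced porous media equation with diffusion of order $\alpha\in(1,2]$ has a global attractor in $H^s(\TT^N)$ for every $s>N/2+1-\alpha$. Uniqueness, regularity, continuity and compactness are all deduced from one Lipschitz estimate for the nonlinear term, which follows from the inequalities of H\"older and Sobolev. The $L^p$ bound that it requires comes from the linear equation. The proof also shows that the attractor attracts all weak solutions, uniformly for data bounded in $L^2$, without the original restriction $\alpha>(N+2)/4$.
\end{abstract}

\maketitle

\section{Introduction}

A fluid driven through a porous medium by buoyancy obeys Darcy's law. If the physical constants are set equal to one, its temperature $T$, velocity $v$ and pressure $P$ satisfy
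\begin{eqnarray}
\label{eq}&&\pa_tT+v\cdot\nabla T+\nu\laa T=f,\\
\label{darcy}&&v=-(\nabla P+\gamma T),\\
\label{incom}&&\dv v=0.
\end{eqnarray}
Here $\nu>0$, $\gamma=e_N$, $\la=(-\Delta)^{1/2}$, and the source $f$ does not depend on time. We consider the sub-critical range $1<\alpha\le2$. The domain is the torus $\TT^N=\RR^N/(2\pi\ZZ)^N$, $N\geq 2$, with its measure normalized to one. We assume that $f\in L^2$ and that $f$ and $T$ have mean zero.

In \cite[Theorem 5.7]{ccgo} Castro, C\'ordoba, Gancedo and Orive show that this system generates a compact semigroup in $H^s$, $s>N/2+1-\alpha$, with a connected global attractor. Their theorem adds that bounded sets of $L^2$ are attracted if $\alpha>(N+2)/4$. The scheme is the one used by Ju \cite{ju} for the quasi-geostrophic equation. A refined positivity lemma gives an absorbing ball in $L^p$. Energy estimates based on the fractional Leibniz rule are then iterated with the uniform Gronwall lemma. Continuity in time needs an estimate of $\pa_tT$. Uniqueness and continuous dependence need three more energy estimates, in $H^{-1/2}$, $L^2$ and $H^s$, the last of which rests on the commutator inequality of Kenig, Ponce and Vega.

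Related equations have been studied by several methods since then. In \cite{cd} Cheskidov and Dai use De Giorgi's iteration to bound viscosity solutions of the quasi-geostrophic equation with $L^2$ data. In \cite{cz} Coti Zelati combines this bound with pointwise nonlinear lower bounds and commutator estimates. He reaches the scale-invariant Sobolev space, an endpoint that is treated neither in \cite{ccgo} nor here. Duhamel's formula is used for the same equation in \cite{mz} and \cite{dks}; the Sobolev bounds behind the attractor in \cite{dks} again come from energy estimates and a fractional product rule. Attractors for a family of damped active scalars are constructed in \cite{fs}.

Our purpose is to prove the theorem of \cite{ccgo} with fewer and lighter tools. We first eliminate the pressure. By \eqref{darcy} and \eqref{incom} we have $v=RT$, where
$$
\widehat{RT}(k)=\Big(\frac{k_Nk}{|k|^2}-\gamma\Big)\widehat T(k),
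$$
and the fraction is read as zero at $k=0$. The nonlinear term is therefore
$$
F(T)=\dv(T\,RT).
$$
On bounded sets of $L^p$, the map $F$ is Lipschitz from $L^2$ to $H^{-1-N/p}$, and the diffusion makes up for this loss when $p>N/(\alpha-1)$. Comparing two solutions, we get uniqueness. Comparing a solution with its own Fourier truncations, we get all the Sobolev regularity, because $F$ can at most double a frequency. This one estimate replaces the fractional product and commutator inequalities and all the higher order energy estimates listed above. The $L^p$ bound is inherited from the linear equation with a smooth drift.

The individual devices are classical, and our contribution is the way they are combined. Deducing regularity from a Lipschitz bound in a weak norm is the idea of nonlinear interpolation \cite{tartar} (see also \cite{abitz}), and the observation on frequencies is the one behind paraproducts \cite{bony}. Smoothing by Duhamel's formula is standard \cite{henry}, as is the subtraction of a steady linear solution to handle a rough source. The mollification identity is that of Constantin, E and Titi \cite{cet}, applied to active scalars in \cite{aw}. We use it in $L^1$, as in the uniqueness proofs of DiPerna--Lions and Le Bris--Lions (see \cite{bcc}). The linear decay estimate is Nash's \cite{nash} (see \cite{mm} for nonlocal diffusion with drift), and the final topological argument is the usual one \cite{temam}.

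We write $\|u\|_{H^\sigma}^2=\sum_k(1+|k|^2)^\sigma|\widehat u(k)|^2$ and $G(t)=e^{-\nu t\laa}$, and we denote by $Q_n$ the projection onto the frequencies with $|k|_\infty\le2^n$. Besides the theorems of Sobolev, Rellich and Riesz--Thorin, we take for granted three textbook facts.
\begin{itemize}
\item[(a)] For $1<p<\infty$, the operators $R$ and $Q_n$ are bounded in $L^p$, uniformly in $n$ (Calder\'on--Zygmund and M.~Riesz; see \cite{grafakos}).
\item[(b)] $G(t)$ is the convolution with a probability measure, namely a symmetric stable law.
\item[(c)] The linear equation $\pa_t\theta+b\cdot\nabla\theta+\nu\laa\theta=0$ with a spatially smooth drift $b$ has a unique spatially smooth solution for each smooth datum.
\end{itemize}
No result of \cite{ccgo} is used.

In section 2 we show that solutions which stay bounded in $L^p$ are unique and regular. In section 3 we construct weak solutions and approximate each of them by solutions of linear equations. In section 4 this gives the $L^p$ bounds. The attractor theorem is stated and proved in section 5.

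\section{Strong solutions}

Throughout this section we fix
$$
\frac N{\alpha-1}<p<\infty,\qquad \beta=1+\frac Np<\alpha,\qquad \delta=\frac{\alpha-\beta}2 .
$$
Note that $p>2$. We begin with the estimate of the nonlinear term.

\begin{lemma}\label{key}
For $u,w\in L^p$ and $\sigma\geq0$,
\begin{eqnarray}
\label{lip}\|F(u)-F(w)\|_{H^{-\beta}}&\le&C\,(\|u\|_{L^p}+\|w\|_{L^p})\,\|u-w\|_{L^2},\\
\label{tame}\|F(u)\|_{H^{\sigma-\beta}}&\le&C_\sigma\|u\|_{L^p}\|u\|_{H^\sigma}.
\end{eqnarray}
\end{lemma}

\noindent{\bf Proof.} The difference $F(u)-F(w)$ is the divergence of $(u-w)Ru+wR(u-w)$. Let $1/m=1/2+1/p$. By H\"older's inequality and (a), the $L^m$ norm of this field is bounded by the right side of \eqref{lip}. The dual of the Sobolev embedding $H^{N/p}\subset L^{2p/(p-2)}$ is $L^m\subset H^{-N/p}$, and \eqref{lip} follows.

Taking $w=0$ gives \eqref{tame} for $\sigma=0$. Let $\sigma>0$. The function $F(Q_nu)$ has no frequency with $|k|_\infty>2^{n+1}$. Hence $F(u)$ and $F(u)-F(Q_nu)$ have the same Fourier coefficients in the shell $2^{n+1}<|k|_\infty\le2^{n+2}$. We sum over the shells and apply \eqref{lip} and (a):
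\begin{align*}
\|F(u)\|_{H^{\sigma-\beta}}^2&\le C\|F(u)\|_{H^{-\beta}}^2+C\sum_{n\ge0}4^{n\sigma}\|F(u)-F(Q_nu)\|_{H^{-\beta}}^2\\
&\le C\|u\|_{L^p}^2\Big(\|u\|_{L^2}^2+\sum_{n\geq0}4^{n\sigma}\sum_{|k|_\infty>2^n}|\widehat u(k)|^2\Big).
\end{align*}
For fixed $k$, the geometric sum of $4^{n\sigma}$ over $2^n<|k|_\infty$ is at most $C_\sigma|k|^{2\sigma}$. This proves \eqref{tame}.\quad\eop

\begin{definition}
A weak solution with datum $T_0$ is a weakly continuous map $T:[0,\infty)\to L^2$ such that $T(0)=T_0$, $T\in L^2(0,\tau;H^{\alpha/2})$ for all $\tau>0$, and $\pa_tT+F(T)+\nu\laa T=f$ in the sense of distributions.
\end{definition}

We do not require an energy inequality or a particular construction. Weak solutions are locally bounded in $L^2$, and their forward translates in time are weak solutions. Set
$$
h=(\nu\laa)^{-1}f,
$$
so that $f\in H^{s-\alpha}$ if and only if $h\in H^s$. Solving the equation for each Fourier coefficient we obtain, for $0\le t_0\le t$,
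\begin{equation}\label{duhamel}
T(t)=h+G(t-t_0)\big(T(t_0)-h\big)-D(t),\qquad D(t)=\int_{t_0}^tG(t-t')F(T(t'))\,dt'.
\end{equation}
Moreover, for $\kappa\geq0$, Plancherel's theorem gives
\begin{equation}\label{heat}
\|G(t)u\|_{H^{\sigma+\kappa}}\le C_{\kappa,\tau}\, t^{-\kappa/\alpha}\|u\|_{H^\sigma},\qquad 0<t\le\tau .
\end{equation}

\begin{proposition}\label{strong}
Let $s\geq0$, $f\in H^{s-\alpha}$ and $\tau,M>0$. There is a constant $C$ such that the weak solutions with $\|T(t)\|_{L^p}\le M$ on $[0,\tau]$ have the following properties.
\begin{itemize}
\item[i)] Any two of them satisfy $\|T^1(t)-T^2(t)\|_{L^2}\le C\|T^1(0)-T^2(0)\|_{L^2}$ on $[0,\tau]$.
\item[ii)] $\|T(\tau)-h\|_{H^{s+\delta}}\le C$.
\item[iii)] If $T_0\in H^s$, then $T\in C([0,\tau];H^s)$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} i) Let $w=T^1-T^2$. By \eqref{duhamel}, \eqref{heat} and \eqref{lip},
$$
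\|w(t)\|_{L^2}\le\|w(0)\|_{L^2}+CM\int_0^t(t-t')^{-\beta/\alpha}\|w(t')\|_{L^2}\,dt'.
$$
Since $\beta<\alpha$, we can choose $\lambda$ so large that $CM\int_0^\infty z^{-\beta/\alpha}e^{-\lambda z}dz\le1/2$. The finite number $Y=\sup_{[0,\tau]}e^{-\lambda t}\|w(t)\|_{L^2}$ then satisfies $Y\le\|w(0)\|_{L^2}+Y/2$, which proves i).

ii) Since $\beta+\delta<\alpha$, \eqref{heat} and \eqref{tame} give, for $\sigma\geq0$ and $t_0\le t\le\tau$,
\begin{equation}\label{gain}
\|D(t)\|_{H^{\sigma+\delta}}\le CM\int_{t_0}^t(t-t')^{-(\beta+\delta)/\alpha}\|T(t')\|_{H^\sigma}dt'\le CM\sup_{[t_0,\tau]}\|T\|_{H^\sigma}.
\end{equation}
Suppose that $0\le\sigma\le s$ and that we have a bound for $T$ in $H^\sigma$ on $[t_0,\tau]$, where $t_0<\tau$. Put $t_1=(t_0+\tau)/2$. Then \eqref{duhamel}--\eqref{gain} give a bound for $T-h$ in $H^{\sigma+\delta}$ on $[t_1,\tau]$, and hence for $T$ in $H^{\min(\sigma+\delta,s)}$. We start from $\sigma=0$, $t_0=0$ and $\|T\|_{L^2}\le M$. Finitely many steps lead to $\sigma=s$, and one more gives ii).

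iii) We repeat the iteration, keeping $t_0=0$ at every step. This is possible because the term $h+G(t)(T_0-h)$ now belongs to $C([0,\tau];H^s)$. We find that $D$ is bounded in $H^{s+\delta}$ on $[0,\tau]$. By the equation and \eqref{lip}, $\pa_tT$ is bounded in $H^{-\alpha}$, so $T$ and $D$ are continuous in $H^{-\alpha}$. By interpolation $D$ is continuous in $H^s$, and then so is $T$.\quad\eop

\section{Weak solutions}

For completeness we recall Galerkin's construction.

\begin{proposition}\label{exist}
Every $T_0\in L^2$ is the datum of at least one weak solution.
\end{proposition}

\noindent{\bf Proof.} In the range of $Q_n$ we solve the ordinary differential equation
$$
\pa_tT_n+Q_nF(T_n)+\nu\laa T_n=Q_nf,\qquad T_n(0)=Q_nT_0 .
$$
As $\dv RT_n=0$, we have $\int T_nF(T_n)\,dx=0$, and so
$$
\frac12\frac d{dt}\|T_n\|_{L^2}^2+\nu\|\la^{\alpha/2}T_n\|_{L^2}^2\le\|f\|_{L^2}\|T_n\|_{L^2}.
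$$
Thus the $T_n$ are global and bounded in $L^\infty(0,\tau;L^2)\cap L^2(0,\tau;H^{\alpha/2})$. The products $T_nRT_n$ are bounded in $L^\infty(0,\tau;L^1)$, so $\pa_tT_n$ is bounded in $L^\infty(0,\tau;H^{-N-1})$. By the Arzel\`a--Ascoli theorem a subsequence converges weakly in $L^2$, locally uniformly in time, to a weakly continuous $T$. By Rellich's theorem and the bound in $L^2(0,\tau;H^{\alpha/2})$, the convergence is strong in $L^2_{loc}$ in $(x,t)$. Since $RT_n\rightharpoonup RT$, we can pass to the limit in the equation.\quad\eop

\smallskip

Next we turn to the linear equation. Let $b$ be a divergence free field, continuous in time with values in every $H^m$. We denote by $U(t,t')$ the solution operator, from time $t'$ to time $t$, of
\begin{equation}\label{linear}
\pa_t\theta+b\cdot\nabla\theta+\nu\laa\theta=0 .
\end{equation}
It preserves constants and mean values. Its adjoint is an operator of the same kind, with drift $-b(t+t'-\cdot)$. The following is the maximum principle of \cite{resnick,cc}.

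\begin{lemma}\label{max}
For smooth $g$ and $1\le r\le\infty$, we have $\|U(t,t')g\|_{L^r}\le\|g\|_{L^r}$.
\end{lemma}

\noindent{\bf Proof.} Let $2\le r<\infty$. By (b), $\|G(z)\theta\|_{L^r}^r\le\|\theta\|_{L^r}^r$ for $z\geq0$. Differentiating at $z=0$ gives $\int|\theta|^{r-2}\theta\,\laa\theta\,dx\geq0$. When we multiply \eqref{linear} by $|\theta|^{r-2}\theta$ and integrate, the drift disappears, so $\|\theta\|_{L^r}$ does not increase. The other exponents follow by letting $r\to\infty$ and by duality.\quad\eop

\smallskip

Let $\phi\geq0$ be a smooth function on $\RR^N$ with integral one, supported in the unit ball. We write $\phi_\ee=\ee^{-N}\phi(\cdot/\ee)$, and $u_\ee=\phi_\ee*u$ for any other function $u$.

\begin{proposition}\label{repr}
Let $T$ be any weak solution, and let $U_\ee$ be the solution operator of \eqref{linear} with $b=v_\ee$. Then, for every $t\geq0$,
\begin{equation}\label{limit}
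T(t)=\lim_{\ee\to0}\Big(U_\ee(t,0)T_\ee(0)+\int_0^tU_\ee(t,t')f_\ee\,dt'\Big)\qquad\hbox{in }L^1 .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} By the equation, $T_\ee$ and $v_\ee$ are locally Lipschitz in time with values in every $H^m$, and
$$
\pa_tT_\ee+v_\ee\cdot\nabla T_\ee+\nu\laa T_\ee=f_\ee+E^\ee,\qquad E^\ee=\dv\big(v_\ee T_\ee-(vT)_\ee\big).
$$
We can write the error as
$$
E^\ee(x)=\int\nabla\phi_\ee(y)\cdot\big(v_\ee(x)-v(x-y)\big)\big(T(x-y)-T(x)\big)\,dy ;
$$
the terms containing $T(x)$ vanish because $\int\nabla\phi_\ee=0$ and $\dv v=0$. For $|y|\le\ee$, Plancherel's theorem and the inequality $|e^{iz}-1|\le2|z|^{\alpha/2}$ show that each of the two differences has $L^2(dx)$ norm at most $C\ee^{\alpha/2}\|T\|_{H^{\alpha/2}}$. Therefore
$$
\|E^\ee\|_{L^1}\le C\ee^{\alpha-1}\|T\|_{H^{\alpha/2}}^2 .
$$
By Duhamel's formula, $T_\ee(t)$ differs from the expression in parentheses in \eqref{limit} by $\int_0^tU_\ee(t,t')E^\ee(t')\,dt'$. By lemma~\ref{max}, the $L^1$ norm of this integral is at most $C\ee^{\alpha-1}\int_0^t\|T\|_{H^{\alpha/2}}^2dt'$, which tends to zero since $\alpha>1$. Finally, $T_\ee(t)\to T(t)$ in $L^2$.\quad\eop

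\smallskip

At this point we also recover the global existence theorem \cite[Theorem 2.2]{ccgo}. It is not needed later.

\begin{corollary}
Let $f=0$, $s\geq0$ and $N/(\alpha-1)<p<\infty$. On $\TT^N$ or $\RR^N$, and with no condition on the mean, each $T_0\in H^s\cap L^p$ is the datum of exactly one weak solution, and $T\in C([0,\infty);H^s)$.
\end{corollary}

\noindent{\bf Proof.} So far the mean has been used only to define $h$, which is now zero. By \eqref{limit}, lemma~\ref{max} and Fatou's lemma, every weak solution satisfies $\|T(t)\|_{L^p}\le\|T_0\|_{L^p}$. We conclude by proposition~\ref{exist} and parts i) and iii) of proposition~\ref{strong}. On $\RR^N$ the proofs of these statements are the same, with Fourier integrals in place of series and with ``smooth'' meaning ``in every $H^m$''. The limit \eqref{limit} then holds in $L^1_{loc}$, which suffices for Fatou's lemma.\quad\eop

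\section{Decay estimates}

We return to the torus. Nash's argument gives a bound for \eqref{linear} that does not depend on the drift.

\begin{lemma}\label{nash}
Let $2\le q\le p<\infty$ and $d=t-t'>0$. For smooth $g$ with mean zero,
\begin{equation}\label{qp}
\|U(t,t')g\|_{L^p}\le C\,d^{-\frac N\alpha(\frac1q-\frac1p)}\,e^{-\nu d/2}\,\|g\|_{L^q},
\end{equation}
where $C$ depends only on $N$, $\alpha$, $\nu$, $p$ and $q$.
\end{lemma}

\noindent{\bf Proof.} Normalize $\|g\|_{L^1}=1$, and let $\theta=U(\cdot,t')g$ and $y=\|\theta\|_{L^2}^2$. Then
$$
y'=-2\nu\|\la^{\alpha/2}\theta\|_{L^2}^2 .
$$
We have $\widehat\theta(0)=0$, and $|\widehat\theta(k)|\le1$ by lemma~\ref{max}. Splitting the frequencies at any $K>0$, we get
$$
y\le C_NK^N+K^{-\alpha}\|\la^{\alpha/2}\theta\|_{L^2}^2 .
$$
The choice $C_NK^N=y/2$ yields $y'\le-cy^{1+\alpha/N}$, and so $y(t)\le Cd^{-N/\alpha}$.

Let $V$ be the operator that subtracts the mean and then applies $U(t,t')$. We have shown that $\|V\|_{L^1\to L^2}\le Cd^{-N/(2\alpha)}$. The adjoint of $V$ has the same form, so $\|V\|_{L^2\to L^\infty}\le Cd^{-N/(2\alpha)}$. Also $\|V\|_{L^r\to L^r}\le2$ by lemma~\ref{max}. We interpolate the last two bounds by the Riesz--Thorin theorem, giving the weight $\mu=2/q-2/p$ to the first and taking $r=(1-\mu)p\geq2$. This proves \eqref{qp} for $d\le1$. For $d>1$ we use that case and $y'\le-2\nu y$:
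$$
\|U(t,t')g\|_{L^p}\le C\|U(t-1,t')g\|_{L^2}\le Ce^{-\nu d}\|g\|_{L^2},
$$
which implies \eqref{qp}.\quad\eop

\begin{corollary}\label{decay}
Let $2\le q\le p<\infty$ with $1/q-1/p<\alpha/N$, and let $f\in L^q$. Every weak solution satisfies
\begin{align}
\label{short}\|T(t)\|_{L^p}&\le\|T_0\|_{L^p}+C\|f\|_{L^q},&&t\geq0,\\
\label{long}\|T(t)\|_{L^p}&\le Ce^{-\nu t/2}\|T_0\|_{L^2}+C\|f\|_{L^q},&&t\geq1 .
\end{align}
\end{corollary}

\noindent{\bf Proof.} The right side of \eqref{qp} is integrable over $0<d<\infty$, so the integral in \eqref{limit} has $L^p$ norm at most $C\|f\|_{L^q}$. We bound the other term by lemma~\ref{max} for \eqref{short}, and by lemma~\ref{nash} from $L^2$ to $L^p$ for \eqref{long}. These bounds do not depend on $\ee$, and they pass to the limit by Fatou's lemma.\quad\eop

\section{Long time behavior}

A set $B$ is {\it invariant} under a semigroup $S(t)$ if $S(t)B=B$ for all $t\geq0$. We say that $\cA$ {\it attracts} $B\subset L^2$ in the norm of $H^r$ if
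$$
\lim_{t\to\infty}\ \sup_T\ \dist_{H^r}(T(t),\cA)=0,
$$
where the supremum runs over all weak solutions with datum in $B$. We can now prove the main result.

\begin{theorem}\label{main}
Let $\alpha\in(1,2]$, $\nu>0$, $s>N/2+1-\alpha$ and $f\in H^{s-\alpha}\cap L^2$. Each $T_0\in H^s$ is the datum of exactly one weak solution $T(t)=S(t)T_0$ of \eqref{eq}--\eqref{incom}. The maps $S(t)$ form a semigroup in $H^s$ with the following properties.
\begin{itemize}
\item[i)] For $t>0$, the map $S(t):H^s\to H^s$ is continuous and compact.
\item[ii)] For $T_0\in H^s$, the map $t\mapsto S(t)T_0$ is continuous from $[0,\infty)$ to $H^s$.
\item[iii)] There is a nonempty, compact, connected and invariant set $\cA\subset H^s$ that attracts the bounded sets of $H^s$ in the norm of $H^s$ and contains every bounded invariant set.
\item[iv)] Let $r$ be any real number with $f\in H^{r-\alpha}$, for instance any $r\le s$. Then $\cA\subset H^r$, and $\cA$ attracts the bounded sets of $L^2$ in the norm of $H^r$. In particular, if $r\geq0$, it attracts the bounded sets of $H^r$ in that norm.
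\end{itemize}
\end{theorem}

\noindent{\bf Proof.} {\it The exponents.} By the hypothesis on $s$, we can fix a finite $p>N/(\alpha-1)$ with $1/2-1/p<s/N$. Then $H^s\subset L^p$. If $1/2-1/p<\alpha/N$, we take $q=2$. Otherwise we take $1/q$ slightly below $1/p+\alpha/N$; then $0<1/2-1/q<(s-\alpha)/N$, and $f\in H^{s-\alpha}\subset L^q$. In both cases corollary~\ref{decay} applies.

\smallskip

{\it The semigroup.} By \eqref{short}, the weak solutions with data in a bounded set $B\subset H^s$ are uniformly bounded in $L^p$. Propositions~\ref{exist} and~\ref{strong} therefore give existence, uniqueness and ii). The semigroup law follows from uniqueness. For $t>0$, proposition~\ref{strong}~ii) shows that $S(t)B-h$ is bounded in $H^{s+\delta}$, so $S(t)B$ is relatively compact in $H^s$. If $u_n\to u$ in $H^s$, then $S(t)u_n\to S(t)u$ in $L^2$ by proposition~\ref{strong}~i), and hence in $H^s$ by this compactness. This proves i).

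\smallskip

{\it An absorbing set.} Let $\rho>0$. By \eqref{long}, all weak solutions with $\|T_0\|_{L^2}\le\rho$ satisfy $\|T(t)\|_{L^p}\le1+C\|f\|_{L^q}$ after a common time. We apply proposition~\ref{strong}~ii) on $[t-1,t]$. We obtain a time $t(\rho)$, and a radius $\rho_0$ independent of $\rho$, such that these solutions satisfy
\begin{equation}\label{absorb}
T(t)\in K=\{u:\ \|u-h\|_{H^{s+\delta}}\le\rho_0\}\qquad\hbox{for }t\geq t(\rho).
\end{equation}
The set $K$ is convex and compact in $H^s$.

\smallskip

{\it The attractor.} By \eqref{absorb} there is $t_*>0$ with $S(t)K\subset K$ for $t\geq t_*$. The sets $K_t=S(t)K$ are nonempty, compact and connected, and $K_{t'}\subset K_t$ whenever $t'\geq t+t_*$. Define
$$
\cA=\bigcap_{t\geq0}K_t .
$$
For each $t\geq0$, the sequence $K_{t+nt_*}$ decreases to $\cA$. Hence $\cA$ is nonempty, compact and connected, and each neighborhood of $\cA$ contains $K_t$ for all large $t$. A continuous map commutes with decreasing intersections of compact sets, so
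$$
S(t)\cA=\bigcap_nS(t)K_{nt_*}=\bigcap_nK_{t+nt_*}=\cA .
$$
By \eqref{absorb} and uniqueness for data in $K$, every weak solution with $\|T_0\|_{L^2}\le\rho$ satisfies $T(t)\in K_{t-t(\rho)}$ for $t\geq t(\rho)$. Thus $\cA$ attracts the bounded sets of $L^2$ in the norm of $H^s$. In particular, an invariant set that is bounded in $L^2$ lies in $\cA$. This proves iii), and iv) for $r\le s$.

If $r>s$ and $f\in H^{r-\alpha}$, the same argument with $r$ in place of $s$ gives an attractor $\cA_r\subset H^r$. Each of the invariant sets $\cA$ and $\cA_r$ is compact in $H^s$ and attracts the other, so they coincide. This completes iv).\quad\eop

\begin{remark}\rm
Theorem 5.7 of \cite{ccgo} assumes $f\in H^{s-\alpha}\cap L^p$, with $p\geq2$, and for iv) also $\alpha>(N+2)/4$. The hypotheses of theorem~\ref{main} are weaker.

The range of $r$ is printed there as $r>\alpha-N/2-1$. This appears to be a misprint for $r>N/2+1-\alpha$, the range in which the semigroup is defined. With either reading, iv) covers every $r$ for which the assertion is meaningful. Indeed, solutions are considered, there as here, only for data in $L^2$. And for $r>s$ the condition $f\in H^{r-\alpha}$ is needed for the equation to define a flow in $H^r$ at all: if a single solution is bounded in $H^r$ on some time interval, then \eqref{duhamel} and \eqref{gain} show that $h\in H^r$.
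\end{remark}

\end{document}
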